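\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\Hk}{\mathcal{H}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\Md}{\mathcal{M}}
\newcommand{\Kf}{\mathcal{K}}
\newcommand{\Fl}{\mathcal{B}}
\newcommand{\Wh}{\mathcal{W}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\dG}{\check G}
\newcommand{\dT}{\check T}
\newcommand{\dB}{\check B}
\newcommand{\dg}{\check{\mathfrak g}}
\newcommand{\db}{\check{\mathfrak b}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PGSp}{\operatorname{PGSp}}
\newcommand{\PGSO}{\operatorname{PGSO}}
\newcommand{\Spin}{\operatorname{Spin}}
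\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\bs}{\backslash}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\title[Unramified distinction for models of Ginzburg--Rallis type]
{On unramified representations with a model of Ginzburg--Rallis type: distinction and relevance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the irreducible unramified representations which admit a Ginzburg--Rallis model, or one of its
five analogues on split $p$-adic groups, including the one on $E_7$. The criterion is the dominance of a moment map
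on the dual side. For representations of Arthur type this proves, for these models, a conjecture of Boisseau
which extends the non-tempered Gan--Gross--Prasad conjecture.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{GGP} Gan, Gross and Prasad introduced a condition on Arthur parameters, called relevance, which should govern
the branching of non-tempered representations of classical groups. Ben-Zvi, Sakellaridis and Venkatesh extended the condition
to other periods in \cite[\S14.3]{BZSV}. Recently Boisseau formulated the corresponding local conjecture for unramified
representations, and proved it for symmetric varieties \cite{Boi}.

Our subject is the strongly tempered case, where the conjecture reads as follows.
Let $G$ be a split reductive group over a $p$-adic field $F$ with residue field of size $q$, and let $\dG$ be its dual group.
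Let $H$ be a strongly tempered spherical subgroup with a character $\psi_H$. A representation $\pi$ of $G$ is
\emph{distinguished} if $\Hom_H(\pi,\psi_H)\ne0$. The dual of $(H,\psi_H)$ is a symplectic representation $V$ of $\dG$.
Let $\mu:V\to\dg$ be its moment map. For semisimple $t\in\dG$ let $\pi_t$ be the irreducible unramified representation with
Satake parameter $t$, and set
\[
V_t=\{v\in V:tv=q^{\frac12}v\},\qquad \qq_t=\{y\in\dg:\Ad(t)y=qy\}.
\]
Since $\mu$ is quadratic, it maps $V_t$ to $\qq_t$. We say that $t$ is \emph{relevant} if $\mu(V_t)$ is Zariski dense in $\qq_t$.
Equivalently, $\mu(V_t)$ meets the open orbit of the centralizer of $t$ in $\qq_t$.

\begin{conjecture}[{\cite[Conjecture 1.3 and (1.7)]{Boi}}] \label{conj: main}
Suppose that $t$ is the Satake parameter attached to an unramified Arthur parameter.
Then $\pi_t$ is distinguished if and only if $t$ is relevant.
\end{conjecture}

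For the Gan--Gross--Prasad pairs this is known: see \cite[Theorem 5.2]{GGP} for general linear groups and \cite{CCW}
for orthogonal and unitary groups. Wan and Zhang studied ten further strongly tempered pairs in \cite{WZ}.
Eight of them are split. Six of these eight are Whittaker inductions of the trilinear period on $\PGL_2^3$,
the first being the model of Ginzburg--Rallis \cite{GR}. We call them the models of \emph{Ginzburg--Rallis type}.
They are listed, modulo the center, in Table \ref{table}, and defined in \S\ref{sec: H}.
The second column gives the simple roots of the three copies of $\PGL_2$ in Bourbaki's numbering
($1'$ is the root of the second factor).

\begin{table}[ht]
\[
\begin{array}{c|c|c|c}
G&\text{roots}&\dG&V\\ \hline
\PGL_6&1,3,5&\SL_6&\wedge^3\C^6\\
\PGSO_{12}&1,3,5&\Spin_{12}&\text{half-spin}\\
E_7\text{ (adjoint)}&2,5,7&E_7&\C^{56}\\
\PGSp_{10}&1,3,5&\Spin_{11}&\text{spin}\\
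\PGSp_6\times\PGL_2&1,3,1'&\Spin_7\times\SL_2&\C^8\otimes\C^2\\
\PGSO_8\times\PGL_2&3,4,1'&\Spin_8\times\SL_2&\C^8\otimes\C^2
\end{array}
\]
\caption{The models of Ginzburg--Rallis type}\label{table}
\end{table}

\begin{theorem} \label{thm: main}
Let $(G,H,\psi_H)$ be a model of Ginzburg--Rallis type over any $p$-adic field. Then for every semisimple $t\in\dG$,
\[
\dim\Hom_H(\pi_t,\psi_H)=\begin{cases}1&\text{if $t$ is relevant,}\\0&\text{otherwise.}\end{cases}
\]
In particular, Conjecture \ref{conj: main} holds for these models.
\end{theorem}

Note that $\pi_t$ need not be of Arthur type, or even unitarizable. The last model of the table is
a Bessel model up to triality, so for representations of Arthur type it belongs to the setting of \cite{CCW}.

The closest earlier results are those of \cite{Boi}. There it is shown that relevance implies distinction under hypotheses
which include strong factorizability [ibid., Theorem 1.16]. The converse is proved when $t$ is regular, or when the colors and the
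positive roots of the dual group span the same cone [ibid., Theorem 1.19]. Our models satisfy neither of the two geometric hypotheses.
In fact, their degenerations of rank one include the pair $\SO_2\subset\SO_2\times\SO_3$, for which the asymptotics map
used in \cite{Boi} is not injective [ibid., Remark 7.19].

We will therefore compute the whole module of compactly supported Iwahori invariant functions on $(G/H,\psi_H)$, up to torsion.
It turns out to be the ideal of an explicit arrangement of codimension two in the dual torus (Theorem \ref{thm: ideal}).
The conditions defining this ideal resemble the wheel conditions of Feigin--Odesskii \cite{FO}.
For descriptions of such modules in other cases see \cite{CS} and \cite{Sht}.
The computations in rank one are of the kind used for spherical functions in \cite{KMS}, \cite{Sak} and \cite{WZ}.
To pass from the ideal to the moment map we use Chern classes on flag varieties. This technique is due to Reeder \cite{Ree},
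and it was applied to the present problem by Boisseau.

We do not prove Conjecture \ref{conj: main} in general. In particular, we do not treat the two split pairs of \cite{WZ} with
reductive $H$, for which part (2) of Lemma \ref{L: weights} below fails.
In the last section we spell out the theorem for $\PGL_6$ and draw a consequence for the residual spectrum.

\section{Notation and preliminaries}

Let $\OO$ be the ring of integers of $F$ and $\pp=\varpi\OO$ its maximal ideal. Fix a character $\psi$ of $F$ which is trivial on $\OO$
but not on $\pp^{-1}$. Let $G$ be one of the adjoint Chevalley groups over $\OO$ in Table \ref{table}, $B=TN$ a Borel subgroup and
$K=G(\OO)$. Let $I\subset K$ be the Iwahori subgroup determined by $B$, and $\delta$ the modulus character of $B$.
When no confusion can arise we write $G$ for $G(F)$, and similarly for other groups.

Let $\Lambda=X_*(T)=X^*(\dT)$. We write $\Delta\subset R^+\subset R\subset\Lambda$ for the simple, positive and all roots \emph{of $\dG$}.
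Let $\dB$ be the corresponding Borel subgroup, $W$ the Weyl group and $\rho\in\Lambda$ half the sum of $R^+$.
For $\alpha\in R$ let $\alpha^*$ be the corresponding root of $G$. The \emph{height} of $\lambda\in\Lambda$ is
$\hgt\lambda=\sum_{\alpha\in R^+}\sprod\lambda{\alpha^*}$, so that simple roots have height $2$.
We write $e^\lambda$ for $\lambda$ viewed as a function on $\dT$, and regard $\chi\in\dT$ as the unramified character
$\varpi^\lambda\mapsto e^\lambda(\chi)$ of $T$.

For $\alpha\in\Delta$ let $j_\alpha:\SL_2\to G$ be the root homomorphism and $\bar x_\alpha(y)=j_\alpha\sm10y1$.
Let $P_\alpha=B\cup Bs_\alpha B$ and $K_\alpha=I\cup Is_\alpha I$.

\subsection{The weights of $V$}
Let $\alpha_1,\alpha_2,\alpha_3\in\Delta$ be the pairwise orthogonal roots indicated in the table.
The set $\Theta$ of weights of $V$ is the $W$-orbit of the minuscule weight $\theta_0=\frac12(\alpha_1+\alpha_2+\alpha_3)$.
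Thus $\Theta=-\Theta$ and all weights have odd height. Let $\Theta^+$ be the set of weights of positive height.
Set $\theta_i=\theta_0-\alpha_i\in\Theta$. Then
\[
\hgt\theta_i=1,\qquad\theta_i+\theta_j=\alpha_k\quad\text{for }\{i,j,k\}=\{1,2,3\}.
\]
We fix weight vectors $v_\theta$, $\theta\in\Theta$. If $\omega$ is the symplectic form on $V$, then the moment map is given by
$(\mu(v),X)=\frac12\omega(Xv,v)$, where $(\cdot,\cdot)$ is the Killing form.

\begin{lemma} \label{L: weights}
\begin{enumerate}
\item No element of $\Theta$ lies in the linear span of two roots.
\item If $\theta,\theta'\in\Theta$ and $\theta'\ne\pm\theta$, then exactly one of $\theta+\theta'$ and $\theta-\theta'$ is a root.
\item Any three weights which are distinct up to sign are linearly independent.
\item For $\alpha\in\Delta\setminus\{\alpha_1,\alpha_2,\alpha_3\}$ the reflection $s_\alpha$ permutes $\Theta^+$.
The reflection $s_{\alpha_k}$ permutes $\Theta^+\setminus\{\theta_i,\theta_j\}$ and sends $\theta_i$ to $-\theta_j$.
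\end{enumerate}
\end{lemma}

\begin{proof}
We check (1) and the existence in (2). The uniqueness in (2) follows from (1).

In the first three cases normalize the roots to have square length $2$. The weights have square length $\frac32$, whereas a minuscule
weight of $A_2$ or $A_1\times A_1$ has square length at most $1$. This gives (1).
The vectors $\theta\pm\theta'$ lie in the root lattice and their square lengths add up to $6$. Hence one of them is a root.

In the fourth case $\Theta=\{\pm\frac12\}^5$, while a root has at most two non-zero coordinates.
Moreover, $\theta$ differs from one of $\pm\theta'$ in at most two coordinates.

In the last two cases $\theta=(\sigma,\tau)$, where $2\tau$ is a root and $\sigma$ is not proportional to a root. This gives (1).
Up to sign $\theta'=(\sigma',\tau)$, and either $\sigma-\sigma'$ is a root or $\sigma'=-\sigma$.

For (3) we may assume that $\beta=\theta+\theta'$ and $\beta'=\theta+\theta''$ are roots. They are distinct, and they are not opposite since
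$\sprod\theta{\beta^*}=\sprod\theta{\beta'^*}=1$. Now apply (1).

Finally, suppose that $\theta\ne\theta_1,\theta_2$ is a weight of height one. By (2), $\theta+\theta_1$ and $\theta+\theta_2$ are simple roots.
Their difference is $\alpha_2-\alpha_1$, so that $\theta=\theta_3$. If $\theta\in\Theta^+$ and $s_\alpha\theta\notin\Theta^+$,
then $\alpha$ is the sum of the weights $\theta$ and $-s_\alpha\theta$. They have height one, and they are distinct by (1). Part (4) follows.
\end{proof}

\subsection{The subgroup $H$} \label{sec: H}
Let $M$ be the standard Levi subgroup corresponding to $\{\alpha_1,\alpha_2,\alpha_3\}$, and let $\bar U$ be the unipotent radical of the
parabolic subgroup opposite to $MB$. The center $Z_M$ is a split torus and $M/Z_M=\PGL_2^3$.
Choose $g_1,g_2,g_3\in\SL_2(\OO)$ with bottom rows $r_1=(0,1)$, $r_2=(1,0)$, $r_3=(1,1)$. Since $\theta_0\in\Lambda$, the homomorphism
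\[
\iota(h)=\prod_{i=1}^3j_{\alpha_i}(g_ihg_i^{-1})
\]
descends to an embedding $\iota:\PGL_2\to M$. We set $H=\iota(\PGL_2)\ltimes\bar U$. It is a unimodular group.

Let $\beta\in\Delta\setminus\{\alpha_1,\alpha_2,\alpha_3\}$. By inspection, the integers $\sprod{\alpha_i}{\beta^*}$ are $0,0,0$ or, in some order,
$-1,-1,0$. Consider the vector group quotient of $\bar U$ spanned by the roots which are congruent to $-\beta^*$ modulo the $\alpha_i^*$.
As a module for $\SL_2^3$ it is either trivial or the tensor product of two standard representations.
Hence it carries a unique $\iota(\PGL_2)$-invariant linear form $l_\beta$ with $l_\beta(\bar x_\beta(y))=y$.
This form is defined over $\OO$ because $\det(r_i,r_j)=\pm1$. We set
\[
\psi_H(\iota(h)u)=\psi\Big(\sum_\beta l_\beta(u)\Big),\qquad h\in\PGL_2(F),\ u\in\bar U.
\]
It is trivial on $H\cap K$. Rescaling the forms $l_\beta$ amounts to conjugation by $Z_M$.
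In particular, $\psi_H$ is conjugate to $\psi_H^{-1}$.

The group $\PGL_2$ acts simply transitively on triples of distinct points of the projective line.
Therefore the multiplication $B\times H\to G$ is an open immersion of schemes over $\OO$.
Let $H(\pp)$ be the kernel of the reduction map on $H(\OO)$. It follows that
\begin{equation} \label{eq: factor}
I=B(\OO)H(\pp),\qquad K_\alpha=P_\alpha(\OO)H(\pp)\quad(\alpha\in\Delta).
\end{equation}

\subsection{The Hecke algebra} \label{sec: Hecke}
We recall some standard facts (see \cite{HKP}). Let $\Hk=C_c(I\bs G/I)$, where $I$ has volume $1$.
It is generated by the elements $T_\alpha=1_{Is_\alpha I}$, $\alpha\in\Delta$, and by the Bernstein subalgebra $A=\C[\Lambda]=\C[\dT]$.
For dominant $\lambda$ we have $e^\lambda=\delta^{\frac12}(\varpi^\lambda)1_{I\varpi^\lambda I}$.
The center of $\Hk$ is $Z=A^W$. Let $\ee\in\Hk$ be the idempotent attached to $K$. Then $z\mapsto z\ee$ is an isomorphism from $Z$ onto the
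spherical Hecke algebra. For $t\in\dT$ let $\mm_t\subset Z$ be the corresponding maximal ideal. Thus $\pi_t^I$ is the
unique simple $\Hk$-module which is killed by $\mm_t$ and not by $\ee$.

For any smooth representation $\Pi$ of $G$ we have $\Hom_G(\Pi,\pi_t)=\Hom_\Hk(\Pi^I,\pi_t^I)$. Moreover, the projection
\begin{equation} \label{eq: Jacquet}
\Pi^I\to(\Pi_N\otimes\delta^{-\frac12})^{T(\OO)}
\end{equation}
is an isomorphism of $A$-modules (\cite[Theorems 4.3 and 7.9]{BK}).

Let $\Kf$ be the field of fractions of $A$. We let $\Hk$ act on $A$ and on $\Kf$ by the antispherical representation.
That is, $A$ acts by multiplication and
\begin{equation} \label{eq: action}
(T_\alpha+1)f=\frac{q-e^{-\alpha}}{1-e^{-\alpha}}\,(f-s_\alpha f).
\end{equation}
This identifies $\Hk\otimes_Z\Kf^W$ with the matrix algebra $\operatorname{End}_{\Kf^W}(\Kf)$. Set
\[
\zeta=e^\rho\prod_{\alpha\in R^+}(1-q^{-1}e^{-\alpha}),\qquad
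D(f)=\frac{\sum_{w\in W}\operatorname{sgn}(w)\,wf}{\sum_{w\in W}\operatorname{sgn}(w)\,e^{w\rho}}.
\]
Since $\dG$ is simply connected, $A$ is free over $Z$, and
\begin{equation} \label{eq: perfect}
\text{the pairing }A\times A\to Z,\ (a,f)\mapsto D(af),\text{ is perfect}
\end{equation}
(\cite[Proposition 1.6]{KL}). There is a constant $c_0\ne0$ such that
\begin{equation} \label{eq: idempotent}
\ee f=c_0D(f)\zeta,\qquad f\in\Kf.
\end{equation}
Indeed, by \eqref{eq: action} we have $T_\alpha f=qf$ if and only if $f/\zeta$ is $s_\alpha$-invariant.
As $\zeta$ is coprime to its translate by the longest element of $W$, it follows that $\ee A=Z\zeta$.
Also, $\ee(s_\alpha f)=-\ee f$, so that $\ee f=D(f)\,\ee(e^\rho)$. Hence $\ee(e^\rho)$ generates $Z\zeta$, which gives \eqref{eq: idempotent}.
Note that $\zeta A=\Hk\zeta$ is an $\Hk$-submodule of $A$.

\section{Reduction to a question on Laurent polynomials}

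Let $\Sw$ be the space of smooth functions $\varphi$ on $G$, compactly supported modulo $H$, such that
$\varphi(gh)=\psi_H(h)^{-1}\varphi(g)$. The group $G$ acts on it by left translation. We have
\begin{equation} \label{eq: Frobenius}
\Hom_G(\Sw,\pi_t)\simeq\Hom_H(\pi_t^\vee,\psi_H^{-1})\simeq\Hom_H(\pi_{t^{-1}},\psi_H).
\end{equation}
Set $\Md=\Sw^I$. For a left $I$-invariant subset $C\subset K$ let $\xi_C\in\Md$ be the function which is supported on $CH$ and equal to $1$ on $C$.

Let $\TT\subset\dT$ be the set of $\chi$ such that $\chi\delta^{\frac12}$ is unitary. It is a translate of the maximal compact subgroup.
For $\chi\in\TT$ define a bounded function on the open dense set $BH$ by $\Psi_\chi(bh)=(\chi\delta^{\frac12})(b)\psi_H(h)$, and set
\[
\ell_\chi(\varphi)=\int_{G/H}\varphi(x)\Psi_\chi(x)\,dx,\qquad\varphi\in\Sw.
\]
We normalize the measure so that $\ell_\chi(\xi_I)=1$. The integral is continuous in $\chi$. By \eqref{eq: Jacquet} we have
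$\ell_\chi(a\varphi)=a(\chi)\ell_\chi(\varphi)$ for $a\in A$ and $\varphi\in\Md$.

\subsection{Spherical vectors}
At almost all places the next lemma is an instance of \cite[Theorem 8.0.2]{Sak}. We give a proof along the same lines,
valid in any residual characteristic.

\begin{lemma} \label{L: spherical}
The $Z$-module $\ee\Md=\Sw^K$ is free with basis $\xi_K$.
\end{lemma}

\begin{proof}
We first show that any $\varphi\in\Sw^K$ is supported on the union of the sets $K\varpi^\lambda H$ with $\lambda$ dominant.
The group $M$ acts on the product of three copies of the tree of $\PGL_2(F)$. We identify the copies by means of the $g_i$.
Then $\iota(\PGL_2)$ acts diagonally, and $B\cap M$ fixes a triple of ends which span a tripod centered at the standard vertex $o$.
Any three vertices lie on the three legs of some tripod, and $\PGL_2(F)$ is transitive on ordered tripods.
Hence for $m\in M$ there are $h$ and $\lambda$ such that $\iota(h)m^{-1}(o,o,o)=\varpi^{-\lambda}(o,o,o)$ and $\sprod\lambda{\alpha_i^*}\ge0$ for all $i$.
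The stabilizer of $(o,o,o)$ is $M(\OO)Z_M$, and $G=KM\bar U$. Therefore $G$ is the union of the sets $K\varpi^\lambda H$ with
$\sprod\lambda{\alpha_i^*}\ge0$. Suppose that $\varphi(\varpi^\lambda)\ne0$ and let $\beta$ be any other simple root.
Then $\psi(y)=1$ whenever $\varpi^\lambda\bar x_\beta(y)\varpi^{-\lambda}\in K$. Thus $\sprod\lambda{\beta^*}\ge0$, as required.

Next, for $\nu\in X^*(T)$ define $F_\nu(bh)=\nu(b)^{-1}$ on $BH$. The complement of the affine open subscheme $BH\subset G$ has pure
codimension one and does not contain the special fiber. Since the Picard group of $G$ is finite, this complement is the zero locus of an element of $\OO[G]$.
That element is invertible on $B\times H$, and $H$ has no non-trivial algebraic characters. Hence we may take it to be $F_{\nu_0}$ for some $\nu_0$.
For any $\nu$, the function $F_{n\nu_0+\nu}$ is regular on $G$ for large $n$, and it is a highest weight vector of weight $n\nu_0+\nu$.
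It follows that $\nu_0$ is strictly dominant.

Let $\|x\|=\max_{k\in K}|F_{\nu_0}(kx)|$ and let $\lambda$ be dominant. A left translate of $F_{\nu_0}$ by $K$ is a sum of weight vectors in $\OO[G]$ whose
weights lie in the convex hull of $W\nu_0$. Hence $\|x\|\le q^{\sprod\lambda{\nu_0}}$ on $K\varpi^\lambda KH$, with equality at $x=\varpi^\lambda$.
Let $d_n$ be the number of dominant $\lambda$ with $\sprod\lambda{\nu_0}\le n$. The elements of $\Sw^K$ supported in $\{\|x\|\le q^n\}$ form a
space of dimension at most $d_n$. It contains the $d_n$ functions $1_{K\varpi^\lambda K}*\xi_K$. Thus it remains to show that $z\xi_K\ne0$ for $0\ne z\in Z$.

For this it is enough to know that the continuous function $\chi\mapsto\ell_\chi(\xi_K)$ is not identically zero.
It is a positive multiple of $\int_K\Psi_\chi$. For $k=bh\in K$ the mean value of $\Psi_\chi(k)$ over $\TT$ vanishes unless $b\in T(\OO)N$.
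In that case $F_{\nu_0}(k)$ is a unit, so that $k\in B(\OO)H(\OO)$ and $\Psi_\chi(k)=1$. Hence the mean value of $\ell_\chi(\xi_K)$ is positive.
\end{proof}

\subsection{Computations in rank one}
For $\theta\in\Theta$ set
\[
p_\theta=1-q^{-\frac12}e^{-\theta}\in A.
\]
These elements are irreducible, since $\theta$ is primitive in $\Lambda$, and they are pairwise coprime.

Let $k\in\SL_2(\OO)$. Let $r$ be the bottom row of $kg_3$, and put $y_1=\det(r_2,r)$ and $y_2=\det(r_1,r)$.
Then $j_{\alpha_3}(k)\in BH$ if and only if $y_1y_2\ne0$. In that case
\begin{equation} \label{eq: Psi}
\Psi_\chi(j_{\alpha_3}(k))=\big(q^{\frac12}e^{-\theta_1}(\chi)\big)^{\val y_1}\big(q^{\frac12}e^{-\theta_2}(\chi)\big)^{\val y_2}.
\end{equation}
To see this, write $j_{\alpha_3}(k)=b\,\iota(h)$ and lift $h$ to $\SL_2(\bar F)$. Then $r_1=d_1r_1h$, $r_2=d_2r_2h$ and $r=d_3r_3h$ with $d_i\in\bar F^\times$,
and the component of $b$ in $T$ is $\prod_i\alpha_i(d_i)^{-1}$. Taking determinants, we find that $d_1d_2$, $d_2d_3$ and $d_1d_3$ have valuations
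$0$, $\val y_1$ and $\val y_2$. Thus $\sum_i(\val d_i)\alpha_i=(\val y_1)\theta_1+(\val y_2)\theta_2$, which gives \eqref{eq: Psi}.
Here and below the indices $1,2,3$ may be permuted.

\begin{lemma} \label{L: integrals}
As functions of $\chi\in\TT$ we have
\[
\ell_\chi((T_\alpha+1)\xi_I)=\begin{cases}q-e^{-\alpha}&\alpha\in\Delta\setminus\{\alpha_1,\alpha_2,\alpha_3\},\\[3pt]
(q-1)\dfrac{1-q^{-1}e^{-\alpha}}{p_{\theta_1}p_{\theta_2}}&\alpha=\alpha_3.\end{cases}
\]
Moreover, there exists $\varphi\in\Md$ such that $\ell_\chi(\varphi)=1/p_{\theta_1}$.
\end{lemma}

\begin{proof}
The left-hand side is $\int_{K_\alpha}\Psi_\chi$. By \eqref{eq: factor}, for any left $I$-invariant set $C\subset K_\alpha$ we have
\[
\int_C\Psi_\chi=(q+1)\int_{\SL_2(\OO)}(1_C\Psi_\chi)(j_\alpha(k))\,dk,
\]
where $dk$ is the probability Haar measure.

In the first case let $(c,d)$ be the bottom row of $k$. Then $\Psi_\chi(j_\alpha(k))=(qe^{-\alpha})^{\val d}\psi(c/d)$.
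The sets $\val d=0$, $\val d=1$ and $\val d\ge2$ contribute $q$, $-e^{-\alpha}$ and $0$, respectively.

In the second case put $a_i=q^{-\frac12}e^{-\theta_i}$. By \eqref{eq: Psi}, the set where $y_1y_2$ is a unit contributes $q-1$, and
the set $\val y_i\ge1$ contributes
\[
\sum_{n\ge1}(1-q^{-1})q^{1-n}(qa_i)^n=(q-1)\frac{a_i}{1-a_i}.
\]
The sum of the three terms is as stated, since $a_1a_2=q^{-1}e^{-\alpha_3}$.
Finally, the condition $\val y_1\ge1$ defines a single coset $C\in I\bs K_{\alpha_3}$, and $\ell_\chi(\xi_C)$ is a positive multiple of $\int_C\Psi_\chi$.
We take for $\varphi$ a scalar multiple of $e^{\theta_1}\xi_C$.
\end{proof}

\begin{lemma} \label{L: rank}
The space $\Kf\otimes_A\Md$ is one-dimensional over $\Kf$, with basis $\xi_I$.
\end{lemma}

\begin{proof}
We use \eqref{eq: Jacquet} and the exactness of the Jacquet functor. The functions in $\Sw$ which are supported in $BH$ form a copy of $C_c^\infty(B)$.
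They contribute to $\Md$ the free $A$-module generated by $\xi_I$.

By \eqref{eq: factor}, $T_\alpha\xi_I$ is supported in the open set $P_\alpha H$. The complement of $BH$ in this set consists of at most two double cosets $BgH$.
Each of them carries a representation of $B$ which is compactly induced from a character of $B_g=B\cap gHg^{-1}$.
If $\alpha\notin\{\alpha_1,\alpha_2,\alpha_3\}$ then $g$ represents $s_\alpha$. The character is non-trivial on $g\bar x_\alpha(F)g^{-1}\subset N$, so the Jacquet
module vanishes. If $\alpha=\alpha_3$ then $g=j_{\alpha_3}(k)$ with $y_1y_2=0$. In this case $B_g$ contains a conjugate of the split torus of $\PGL_2$ which fixes
the lines through $r_1$ and $r_2$. Its image in $T$ acts by scalars on the Jacquet module, so the contribution of $BgH$ is a torsion $A$-module.

It follows that $\Kf\xi_I$ is an $\Hk$-submodule of $\Kf\otimes_A\Md=\Kf^W\otimes_Z\Md$. It contains $\ee\xi_I$, which is a non-zero multiple of $\xi_K$.
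By Lemma \ref{L: spherical} the quotient is killed by $\ee$. Since $\Hk\otimes_Z\Kf^W$ is a simple algebra, the quotient is zero.
\end{proof}

\subsection{Main reduction theorem}
Set
\[
f_0=e^\rho\prod_{\theta\in\Theta^+}p_\theta.
\]

\begin{theorem} \label{thm: reduction}
There is a homomorphism of $\Hk$-modules $\kappa:\Md\to A$, whose kernel is the torsion submodule, such that
\begin{equation} \label{eq: kappa}
\kappa(\varphi)(\chi)=f_0(\chi)\ell_\chi(\varphi),\qquad\varphi\in\Md,\ \chi\in\TT.
\end{equation}
Let $J=\kappa(\Md)$. Then for any $t\in\dT$,
\[
\dim\Hom_G(\Sw,\pi_t)=\begin{cases}1&\text{if }J\subset\zeta A+\mm_tA,\\0&\text{otherwise.}\end{cases}
\]
\end{theorem}

\subsection{Proof of Theorem \ref{thm: reduction}}
By Lemma \ref{L: rank} there is a unique $A$-linear map $\kappa:\Md\to\Kf$ with $\kappa(\xi_I)=f_0$, and its kernel is the torsion submodule.
For each $\varphi$ the relation \eqref{eq: kappa} holds outside a proper Zariski closed set.

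By Lemma \ref{L: weights} (4) we have $s_\alpha f_0=e^{-\alpha}f_0$ if $\alpha\notin\{\alpha_1,\alpha_2,\alpha_3\}$. For $\alpha=\alpha_3$ we have
\[
1-\frac{s_\alpha f_0}{f_0}=1-\frac{(e^{-\theta_1}-q^{-\frac12})(e^{-\theta_2}-q^{-\frac12})}{p_{\theta_1}p_{\theta_2}}
=\frac{(1-q^{-1})(1-e^{-\alpha})}{p_{\theta_1}p_{\theta_2}}.
\]
Comparing \eqref{eq: action} with Lemma \ref{L: integrals}, we get $\kappa(T_\alpha\xi_I)=T_\alpha f_0$ for all $\alpha\in\Delta$.
Since $T_\alpha a-s_\alpha(a)T_\alpha\in A$ for $a\in A$, it follows that $\kappa$ is $\Hk$-linear.

By Lemma \ref{L: spherical} and \eqref{eq: idempotent}, $\ee J=Z\,D(f_0)\zeta$ and $D(f_0)\ne0$. Thus $D(af)\in D(f_0)Z$ for all $a\in A$ and $f\in J$.
By \eqref{eq: perfect} this means that $J\subset D(f_0)A$. In particular $J\subset A$, and \eqref{eq: kappa} holds on all of $\TT$ by continuity.
Moreover, the $W$-invariant element $D(f_0)$ divides $f_0$, and hence also $\prod_{\theta\in\Theta^+}p_{-\theta}$. Therefore it is a unit, and
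$\ee J=Z\zeta$.

The kernel of $\kappa$ is killed by $\ee$, again by Lemma \ref{L: spherical}. Hence
\[
\Hom_G(\Sw,\pi_t)=\Hom_\Hk(\Md,\pi_t^I)=\Hom_\Hk(J,\pi_t^I).
\]
A homomorphism to $\pi_t^I$ is determined by its restriction to $\ee J=Z\zeta$, so this space has dimension at most one.

Let $\bar A=A/\mm_tA$ and let $\bar J$ be the image of $J$ in $\bar A$. The space $\ee\bar A$ is the line spanned by $\zeta$.
By \eqref{eq: perfect} and \eqref{eq: idempotent}, no non-zero submodule of $\bar A$ is killed by $\ee$.
Thus $\zeta\bar A$ is the unique simple submodule of $\bar A$. It is isomorphic to $\pi_t^I$ and contained in $\bar J$.
If $\bar J=\zeta\bar A$ we obtain a non-zero homomorphism $J\to\pi_t^I$.
Conversely, let $J'$ be the kernel of such a homomorphism. Then $\ee J'=\mm_t\zeta$, so the image of $J'$ in $\bar A$ is killed by $\ee$ and
therefore vanishes. Hence $\bar J$ is simple, and $\bar J=\zeta\bar A$. \qed

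\section{Determination of the ideal}

We call $\{\theta,\theta'\}\subset\Theta$ a \emph{positive pair} if $\theta+\theta'\in R^+$. For such a pair let
\[
Y_{\theta,\theta'}=\{\chi\in\dT:p_\theta(\chi)=p_{\theta'}(\chi)=0\}.
\]
It is a translate of a subgroup of codimension two. Let $\Wh\subset A$ be the ideal of functions which vanish on $Y_{\theta,\theta'}$ for every positive pair.

\begin{theorem} \label{thm: ideal}
We have $J=\Wh$. As an $\Hk$-module, $J$ is generated by the three elements $f_0/p_{\theta_i}$.
\end{theorem}

Let $J_1$ be the $\Hk$-submodule of $A$ generated by these three elements. By Lemma \ref{L: integrals} and \eqref{eq: kappa} we have $J_1\subset J$.
We will show that $J\subset\Wh\subset J_1$.

\subsection{Proof that $J\subset\Wh$}
We start with the pair $\{\theta_1,\theta_2\}$. Write $\alpha=\alpha_3$ and let $\chi\in\TT$ be such that $e^{\theta_1}(\chi)=e^{\theta_2}(\chi)=q^{\frac12}$.
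Then $\chi\delta^{\frac12}$ extends to a character $\chi'$ of $P_\alpha$ which is trivial on $j_\alpha(\SL_2(F))$.
By \eqref{eq: Psi}, $\Psi_\chi$ coincides with $\chi'$ on $P_\alpha\cap BH$. Hence $\Psi_\chi(px)=\chi'(p)\Psi_\chi(x)$ whenever $p\in P_\alpha$ and $x,px\in BH$.
In particular $\ell_\chi$ is $P_\alpha(\OO)$-invariant, so that $\ell_\chi(T_\alpha\varphi)=q\ell_\chi(\varphi)$ for $\varphi\in\Md$.
Since $e^\alpha(\chi)=q$, we infer from \eqref{eq: kappa} and \eqref{eq: action} that for any $f\in J$,
\[
(q+1)f(\chi)=((T_\alpha+1)f)(\chi)=(q+1)(f(\chi)-f(s_\alpha\chi)).
\]
Thus $f(s_\alpha\chi)=0$. The points $s_\alpha\chi$ are Zariski dense in $Y_{\theta_1,\theta_2}$, and therefore $J$ vanishes on $Y_{\theta_1,\theta_2}$.
The same applies to the other two pairs $\{\theta_i,\theta_j\}$.

Next, suppose that $J$ vanishes on $Y=Y_{\theta,\theta'}$ for some positive pair, and let $\gamma\in\Delta$ with $\gamma\ne\theta+\theta'$.
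By \eqref{eq: action}, the function $(q-e^{-\gamma})s_\gamma f$ vanishes on $Y$ for all $f\in J$.
By Lemma \ref{L: weights} (1), $\gamma$ is not in the span of $\theta$ and $\theta'$. Hence $e^\gamma$ is non-constant on every component of $Y$.
We conclude that $J$ vanishes on $Y_{s_\gamma\theta,s_\gamma\theta'}$.

Finally, let $\{\theta,\theta'\}$ be any positive pair and $\beta=\theta+\theta'$. By inspection of the table, $\beta$ is $W$-conjugate to some $\alpha_k$.
Take $i\ne k$ and $w\in W$ with $w\theta_i=\theta$. The roots $\beta^*$ and $w\alpha_k^*$ lie in the same simple factor, have the same length, and pair to $1$ with the
minuscule coweight $\theta$. Therefore they are conjugate under the stabilizer of $\theta$ (\cite[Lemma 1]{ABS}).
So we may assume that $w\alpha_k=\beta$, and then $w\{\theta_i,\theta_j\}=\{\theta,\theta'\}$.
Let $w=s_n\cdots s_1$ be a reduced expression. Since $w\alpha_k$ is positive, so are all the roots $s_l\cdots s_1\alpha_k$.
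We can therefore apply the previous paragraph $n$ times. It shows that $J$ vanishes on $Y_{\theta,\theta'}$.

\subsection{Proof that $\Wh\subset J_1$}
For $\theta\in\Theta^+$ let
\[
S_\theta=\{\eta\in\Theta:\eta+\theta\in R^+\text{ or }\eta-\theta\in R^+\},\qquad Q_\theta=\prod_{\eta\in S_\theta}p_\eta.
\]
By Lemma \ref{L: weights} (2), $S_\theta$ consists of exactly one weight from each pair $\pm\eta$ other than $\pm\theta$.
By part (3) of the same lemma, the image of $Q_\theta$ in the Laurent polynomial ring $A/p_\theta A$ is non-zero and square-free.
Since $e^\theta\equiv q^{-\frac12}$ modulo $p_\theta$, we have
\begin{equation} \label{eq: Q}
Q_\theta\equiv\prod_{\substack{\beta\in R^+\\ \sprod\theta{\beta^*}=1}}(1-q^{-1}e^{-\beta})
\prod_{\substack{\beta\in R^+\\ \sprod\theta{\beta^*}=-1}}(1-e^{-\beta})\pmod{p_\theta}.
\end{equation}

\begin{lemma} \label{L: generators}
For every $\theta\in\Theta^+$ there exists $f_\theta\in J_1$ with the following properties.
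\begin{enumerate}
\item $f_\theta$ is divisible by $p_\eta$ for all $\eta\in\Theta\setminus\{\theta\}$ with $\hgt\eta\ge\hgt\theta$.
\item Modulo $p_\theta$, the element $f_\theta$ is a unit multiple of $Q_\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue by induction on the height. We have $S_{\theta_i}=\Theta^+\setminus\{\theta_i\}$, so we can take $f_{\theta_i}=f_0/p_{\theta_i}$.
Suppose that $\hgt\theta\ge3$. Choose $\gamma\in\Delta$ with $\sprod\theta{\gamma^*}=1$. Let $s=s_\gamma$ and $\theta^-=s\theta=\theta-\gamma\in\Theta^+$. We set
\[
f_\theta=(T_\gamma+1)f_{\theta^-}=\frac{q-e^{-\gamma}}{1-e^{-\gamma}}\,(f_{\theta^-}-sf_{\theta^-}).
\]
Let $\eta$ be as in (1). Both $\eta$ and $s\eta$ are different from $\theta^-$ and have height at least $\hgt\theta^-$.
Hence $p_\eta$ divides $f_{\theta^-}$ and $sf_{\theta^-}$. As $p_\eta$ does not divide $1-e^{-\gamma}$, we get (1).

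Modulo $p_\theta$, the element $f_{\theta^-}$ vanishes and $sf_{\theta^-}$ is a unit multiple of $sQ_{\theta^-}$.
The reflection $s$ permutes $R^+\setminus\{\gamma\}$. Hence the expression for $sQ_{\theta^-}$ obtained from \eqref{eq: Q} is the same as that for $Q_\theta$,
except that the factor $1-q^{-1}e^{-\gamma}$ is replaced by $1-e^\gamma$. This gives (2).
\end{proof}

Enumerate $\Theta^+$ as $\eta_1,\dots,\eta_m$ in order of non-decreasing height. Let $\Wh_k$ be the set of $f\in\Wh$ which are divisible by $p_{\eta_l}$ for all $l>k$.
Then $\Wh_m=\Wh$ and $\Wh_0\subset f_0A\subset J_1$. It remains to show that $\Wh_k\subset\Wh_{k-1}+J_1$ for $k\ge1$.

Let $f\in\Wh_k$, $\theta=\eta_k$ and $\eta\in S_\theta$. If $\eta-\theta\in R^+$, then $\eta=\eta_l$ with $l>k$, and so $p_\eta$ divides $f$.
Otherwise $\{\theta,\eta\}$ is a positive pair. In both cases $f$ vanishes on the common zeros of $p_\theta$ and $p_\eta$.
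As $Q_\theta$ is square-free in $A/p_\theta A$, it divides $f$ in that ring. By Lemma \ref{L: generators} (2), $p_\theta$ divides $f-af_\theta$ for some $a\in A$.
We also have $f_\theta\in\Wh_k$, by Lemma \ref{L: generators} (1) and the inclusions $J_1\subset J\subset\Wh$.
Hence $f-af_\theta\in\Wh_{k-1}$. This completes the proof of Theorem \ref{thm: ideal}.

\section{Proof of Theorem \ref{thm: main}}

A Chevalley involution of $\dG$ inverts $\dT$ and carries $V$ to $V^*\simeq V$. Hence $t$ is relevant if and only if $t^{-1}$ is.
In view of \eqref{eq: Frobenius} and Theorem \ref{thm: reduction}, we have to prove that for $t\in\dT$,
\begin{equation} \label{eq: goal}
J\subset\zeta A+\mm_tA\iff t\text{ is relevant}.
\end{equation}

\subsection{Flag varieties}
We use the dictionary of \cite{Ree} and \cite[\S5]{Boi}. The ring $A/\mm_tA$ is the product of its localizations $\bar A_\chi$ at the points $\chi\in Wt$.
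Fix such a $\chi$. Its centralizer $L$ in $\dG$ is connected, since $\dG$ is simply connected. It has finitely many orbits on $\qq_\chi$ (see \cite{KL}).
Let $B_L=\dB\cap L$ and $\Fl=L/B_L$, and let $CH^*(\Fl)$ be the Chow ring with complex coefficients.

We identify the completion of $A$ at $\chi$ with the completion of $\operatorname{Sym}(\Lambda\otimes\C)$ by $e^\lambda\mapsto e^\lambda(\chi)\exp\lambda$.
By Borel's theorem this gives an isomorphism
\[
\bar A_\chi\simeq CH^*(\Fl),
\]
under which $\lambda$ corresponds to the first Chern class of $L\times^{B_L}\C_\lambda$.
For a $B_L$-module $E$ write $c(E)$ for the top Chern class of $L\times^{B_L}E$. It is the product of the weights of $E$.

The element $p_\theta$ is a unit at $\chi$ unless $-\theta$ is a weight of $V_\chi$, in which case it is a unit multiple of $\theta$.
Likewise, $1-q^{-1}e^{-\alpha}$ is a unit unless $-\alpha$ is a weight of $\qq_\chi$, in which case it is a unit multiple of $\alpha$. Set
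\[
U_i=\C v_{-\theta_i}\oplus\bigoplus_{\theta\in\Theta^+}\C v_\theta.
\]
By considering heights, and since $2\theta_i$ is not a root, we see that $U_i$ is $\dB$-stable and that $\mu(U_i)\subset\db$.
Up to units of $\bar A_\chi$ we have
\begin{equation} \label{eq: Chern}
\zeta=c(\qq_\chi/\qq_\chi\cap\db),\qquad f_0/p_{\theta_i}=c(V_\chi/V_\chi\cap U_i).
\end{equation}
For $y\in\qq_\chi$ let $\Fl_y=\{gB_L\in\Fl:\Ad(g)^{-1}y\in\db\}$.

The next lemma is \cite[Theorem 5.21]{Boi}. We include a proof for completeness.

\begin{lemma} \label{L: Chow}
Suppose that $y$ lies in the open $L$-orbit of $\qq_\chi$. Then the class of any closed subvariety $C\subset\Fl_y$ belongs to $\zeta\bar A_\chi$.
\end{lemma}

\begin{proof}
Let $\mathcal E=L\times^{B_L}(\qq_\chi\cap\db)$, a subbundle of $\qq_\chi\times\Fl$. Choose an irreducible subvariety $\Sigma\subset L$ such that
$g\mapsto\Ad(g)y$ is a dominant and generically finite map from $\Sigma$ to $\qq_\chi$.
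Let $\tilde C\subset\mathcal E$ be the closure of $\{(\Ad(g)y,gx):g\in\Sigma,\ x\in C\}$.
Every class in the Chow group of $\mathcal E$ is pulled back from $\Fl$. By \eqref{eq: Chern}, the class of $\tilde C$ in
$CH^*(\qq_\chi\times\Fl)=CH^*(\Fl)$ is therefore a multiple of $\zeta$.
On the other hand, it is the class of the general fiber of $\tilde C\to\qq_\chi$. This fiber is a non-empty finite union of translates of $C$,
so its class is a positive multiple of $[C]$.
\end{proof}

\subsection{Relevance implies distinction}
Suppose that $t$ is relevant and let $\chi\in Wt$. The bundle $L\times^{B_L}(V_\chi/V_\chi\cap U_i)$ is generated by the sections coming from $V_\chi$.
Hence, for general $v\in V_\chi$, its top Chern class is the class of the zero locus $\{gB_L:g^{-1}v\in U_i\}$.
This locus is contained in $\Fl_{\mu(v)}$, because $\mu(U_i)\subset\db$. By relevance, $\mu(v)$ lies in the open orbit of $\qq_\chi$.
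Thus $f_0/p_{\theta_i}\in\zeta\bar A_\chi$ by \eqref{eq: Chern} and Lemma \ref{L: Chow}.

As this holds for all $\chi\in Wt$, the $\Hk$-module $\zeta A+\mm_tA$ contains the elements $f_0/p_{\theta_i}$.
By Theorem \ref{thm: ideal} it contains $J$.

\subsection{Distinction implies relevance}
We need a standard consequence of the representation theory of $\mathfrak{sl}_2$.

\begin{lemma} \label{L: Langlands}
Let $t\in\dG$ be semisimple and $y\in\qq_t$. Then the pair $(t,y)$ is $\dG$-conjugate to a pair $(\chi,y')\in\dT\times\db$ such that
$\qq_\chi\cap\db$ is contained in the closure of the orbit of $y'$ under the centralizer of $\chi$.
\end{lemma}

\begin{proof}
Let $h$ be the neutral element of an $\mathfrak{sl}_2$-triple for $y$, chosen so that $\Ad(t)h=h$. (If $y=0$ take $h=0$.)
After conjugation, $t\in\dT$ and $h\in\operatorname{Lie}\dT$. The linear form
\[
\nu(\lambda)=\log_q|e^\lambda(t)|-\tfrac12\lambda(h)
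\]
defines a grading of $\dg$ in which $y$ has degree zero. Let $\mathfrak r$ be the parabolic subalgebra given by $\nu\le0$,
and let $\mathfrak l$ be the centralizer of $t$ in $\dg$. On the part of $\qq_t$ of degree $-d\le0$ the element $h$ acts by $2+2d>0$.
Hence this part is the image under $\operatorname{ad}y$ of the part of $\mathfrak l$ of degree $-d$.
Thus $[\mathfrak l\cap\mathfrak r,y]=\qq_t\cap\mathfrak r$, and the closure of the orbit of $y$ contains $\qq_t\cap\mathfrak r$.

Now order the roots lexicographically, first by $-\nu$, then by $h$, and then by a generic linear form.
The resulting Borel subalgebra contains $y$ and is contained in $\mathfrak r$. It remains to conjugate it to $\db$ by the normalizer of $\dT$.
\end{proof}

Suppose that $t$ is not relevant. The set $\mu(V_t)$ is irreducible and it is a finite union of orbits of the centralizer of $t$.
Hence it has a dense orbit $\Omega$, which is not open in $\qq_t$. By Lemma \ref{L: Langlands} we may replace $t$ by a conjugate $\chi\in Wt$ such that
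\[
\Omega\cap\db\ne\emptyset\qquad\text{and}\qquad\qq_\chi\cap\db\subset\overline\Omega.
\]
The second property shows that $\Fl_y$ is empty for general $y\in\qq_\chi$. By \eqref{eq: Chern}, $\zeta=0$ in $\bar A_\chi$.
To prove \eqref{eq: goal} it remains to show that the image of $J$ in $\bar A_\chi$ is non-zero.

By the first property, the $L$-translates of $V_\chi\cap\mu^{-1}(\db)$ are dense in $V_\chi$. Choose an irreducible component $X$ of $V_\chi\cap\mu^{-1}(\db)$
such that $LX$ is dense in $V_\chi$. It is $B_L$-stable. Let
\[
[X]\in CH^*_{\dT}(V_\chi)=\operatorname{Sym}(\Lambda\otimes\C)
\]
be its equivariant class. The image of $[X]$ in $CH^*(\Fl)$ is the class of $L\times^{B_L}X\subset V_\chi\times\Fl$, that is, the class of the general fiber of
$L\times^{B_L}X\to V_\chi$. This fiber is a non-empty subvariety of the projective variety $\Fl$. Hence
\begin{equation} \label{eq: nonzero}
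[X]\ne0\text{ in }\bar A_\chi.
\end{equation}

Let $\{\theta,\theta'\}$ be a positive pair with $\chi\in Y_{\theta,\theta'}$, and let $\beta=\theta+\theta'$. Then $v=v_{-\theta}+v_{-\theta'}$ lies in $V_\chi$.
A root vector $E_\beta$ maps $v_{-\theta}$ to a non-zero multiple of $v_{\theta'}$, and therefore
\[
(\mu(v),E_\beta)=\omega(E_\beta v_{-\theta},v_{-\theta'})\ne0.
\]
Thus $\mu(v)\notin\db$, so that $v\notin X$. The vector $v$ is fixed by the subtorus of $\dT$ whose Lie algebra is $\{\theta=\theta'=0\}$.
Restricting $[X]$ to this subtorus and to the point $v$, we find that the polynomial $[X]$ vanishes on $\{\theta=\theta'=0\}$.

Hence $[X]$ lies in the intersection of the ideals $(\theta,\theta')$, taken over the positive pairs with $\chi\in Y_{\theta,\theta'}$.
In the completion of $A$ at $\chi$ this intersection is the ideal generated by $\Wh$, and $\Wh=J$ by Theorem \ref{thm: ideal}.
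By \eqref{eq: nonzero}, the image of $J$ in $\bar A_\chi$ is non-zero. This proves \eqref{eq: goal}, and with it Theorem \ref{thm: main}.

\section{An example: case of $\PGL_6$}

In the first three cases of Table \ref{table} the null cone of $V$ consists of four $\dG$-orbits. They are represented by
$0$, $v_{\theta_1}$, $v_{\theta_1}+v_{\theta_2}$ and $v_{\theta_1}+v_{\theta_2}+v_{\theta_3}$ (see \cite{Roh}).
The moment map sends the first two to $0$, the third to a root vector for $\alpha_3$, and the last to a sum of root vectors for $\alpha_1,\alpha_2,\alpha_3$.
Since $V_t$ lies in the null cone, only three nilpotent orbits of $\dg$ can meet $\qq_t$ in an open set when $\pi_t$ is distinguished.

For the Ginzburg--Rallis model the answer is as follows. By \cite{Zel}, any irreducible unramified representation of $\GL_6(F)$ is an irreducible product
\[
\pi=(\chi_1\circ\det\nolimits_{n_1})\times\dots\times(\chi_r\circ\det\nolimits_{n_r}),\qquad n_1\ge\dots\ge n_r,
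\]
where the $\chi_i$ are unramified characters of $F^\times$.

\begin{corollary} \label{cor: GL6}
Suppose that the central character of $\pi$ is trivial. Then $\pi$ has a Ginzburg--Rallis model exactly in the following cases.
\begin{enumerate}
\item $(n_1,\dots,n_r)=(1,1,1,1,1,1)$.
\item $(n_1,\dots,n_r)=(2,1,1,1,1)$ and $\chi_1\chi_i\chi_j=1$ for some $2\le i<j\le5$.
\item $(n_1,\dots,n_r)=(2,2,2)$ and $\chi_1\chi_2\chi_3=1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Write $\pi=\pi_t$ and $a_i=\chi_i(\varpi)$. The segments of $\pi$ are pairwise unlinked. Hence the nilpotent element whose Jordan blocks run along these
segments lies in the open orbit of $\qq_t$. By the remarks above, only the three listed partitions can occur. In the first case $\qq_t=0$, so $t$ is relevant.

In the second case let $x_1,x_1',x_2,\dots,x_5$ be an eigenbasis of $t$ with eigenvalues $a_1q^{\frac12}$, $a_1q^{-\frac12}$, $a_2,\dots,a_5$.
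Let $v=x_1\wedge(x_2\wedge x_3+x_4\wedge x_5)$. Then $y=\mu(v)$ lies in the open orbit of $\qq_t$.
Any vector of the null cone above $y$ is conjugate to $v$ by the centralizer of $y$. Hence it lies in $x_1\wedge(\wedge^2\ker y)$.
The eigenvalues of $t$ on this space are $q^{\frac12}a_1a_ia_j$, so the condition is necessary.
Conversely, if $a_1a_2a_3=1$ then also $a_1a_4a_5=1$, since $\det t=1$. Thus $v\in V_t$.

In the third case let $x_i,x_i'$ be eigenvectors with eigenvalues $a_iq^{\frac12},a_iq^{-\frac12}$, and let $a=a_1a_2a_3$. Then $a^2=1$. The vector
\[
v=x_1'\wedge x_2\wedge x_3+x_1\wedge x_2'\wedge x_3+x_1\wedge x_2\wedge x_3'
\]
has eigenvalue $aq^{\frac12}$, and $y=\mu(v)$ lies in the open orbit of $\qq_t$. So $t$ is relevant if $a=1$.
Conversely, suppose that $v'\in V_t$ and $\mu(v')=y$. Let $E$ be the image of $y$. As before, $v'$ is conjugate to $v$ by the centralizer of $y$.
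Hence $v'$ defines an element of rank three in $\wedge^2E\otimes(\C^6/E)$. The action of $t$ multiplies the determinant of any element of this space
by $a^3q^{\frac32}$. Since $tv'=q^{\frac12}v'$ we get $a^3=1$, and so $a=1$.
\end{proof}

\begin{corollary}
Let $\Pi$ be a residual representation of $\PGL_6(\A)$, where $\A$ is the ring of adeles of a number field.
Suppose that $\Pi$ admits a non-zero $(H(\A),\psi_H)$-equivariant linear form.
Then $\Pi$ is the Speh representation attached to a cuspidal representation of $\GL_3(\A)$ with trivial central character.
\end{corollary}

\begin{proof}
By \cite{MW}, $\Pi$ is the Speh representation attached to a unitary cuspidal representation $\tau$ of $\GL_{6/d}(\A)$ for some $d>1$.
At almost all places it is the irreducible product of the characters $\chi_i\circ\det_d$, where the $\chi_i$ are the inducing characters of $\tau$.
By Corollary \ref{cor: GL6}, $d=2$ and the central character of $\tau$ is trivial at almost all places. Hence it is trivial.
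\end{proof}

\end{document}
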